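\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\HP}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\ffill}{fill}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Syst}{Syst}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}

\title{Filling surfaces of every large genus with few systoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every large genus $g$, we construct a closed hyperbolic surface which is filled by its systoles and has at most $(6\ln(1+\sqrt2)+o(1))\frac{g}{\ln g}$ systoles in all. The constant is $5.28\ldots$, whereas Mathieu \cite{M26} obtained $11.85\ldots$ along a sequence of genera.

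More precisely, we show that the least number of filling systoles of length at most $\ell$ is asymptotic to $8\ln(1+\sqrt2)\,g/\ell$ whenever $\ell\to\infty$ and $\ell\le\frac43\ln g$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Sigma$ be a closed oriented hyperbolic surface of genus $g\ge2$. Its shortest closed geodesics are its {\it systoles}. We write $\Syst(\Sigma)$ for the set of systoles and $\sys(\Sigma)$ for their length. A finite set of closed geodesics {\it fills} $\Sigma$ when all its complementary regions are discs. Let $\cP_g$ be the set of surfaces of genus $g$ filled by their systoles. As in \cite{M26}, we consider two numbers $\Fill(g)\ge\ffill(g)$:
\begin{enumerate}
\item[(a)] $\Fill(g)$ is the minimum of $\Card\Syst(\Sigma)$ over $\Sigma\in\cP_g$,
\item[(b)] $\ffill(g)$ is the least cardinality of a filling subset of $\Syst(\Sigma)$, over $\Sigma\in\cP_g$.
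\end{enumerate}

Mathieu \cite{M26} proved that
$$\Fill(g)<9\ln(2+\sqrt3)\frac{g}{\ln g}=11.8526\ldots\frac g{\ln g}$$
for infinitely many $g$. We divide the constant by more than two, and we obtain the bound in all large genera.

\begin{thm}\label{main}
There is a constant $C$ such that, for every sufficiently large $g$,
$$\Fill(g)\le\Big(1+C\,\frac{\ln\ln g}{\ln g}\Big)\,6\ln(1+\sqrt2)\,\frac{g}{\ln g}.$$
Numerically, $6\ln(1+\sqrt2)=5.2882\ldots$
\end{thm}

This is the extreme case of a sharp statement. Define $\Fill(g,\ell)$ and $\ffill(g,\ell)$ as above, using only the surfaces with $\sys(\Sigma)\le\ell$, and set
$$\kappa=8\ln(1+\sqrt2)=7.0509\ldots$$

\begin{thm}\label{sharp}
There are constants $C$ and $\ell_0$ such that, whenever $\ell_0\le\ell\le\frac43\ln g$,
$$\Big(1-\frac Cg\Big)\frac{\kappa g}{\ell}\le\ffill(g,\ell)\le\Fill(g,\ell)\le\Big(1+C\,\frac{\ln\ell}{\ell}\Big)\frac{\kappa g}{\ell}.$$
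\end{thm}

The new part of Theorem \ref{sharp} is the upper bound. The lower bound comes from a theorem of Gao, Wang and Wang \cite[Theorem 1.1]{GWW}: on a closed orientable hyperbolic surface of genus $g$, a filling set of closed geodesics has total length at least
\begin{equation}\label{GWWbound}
(8g-4)\arcosh\Big(\sqrt2\cos\frac{\pi}{8g-4}\Big)=\kappa g-O(1).
\end{equation}

We do not determine the optimal constant in Theorem \ref{main}. Since $\sys(\Sigma)\le2\ln(4g-2)$, it is at least $4\ln(1+\sqrt2)$, so a factor $3/2$ remains. By (\ref{GWWbound}), any smaller constant than ours, even along a sequence of genera, requires surfaces with systole at least $c\ln g$ for some $c$ exceeding the constant $4/3$ of Buser and Sarnak \cite{BS}.

\subsection*{Previous related work}

Anderson, Parlier and Pettet \cite{APP} proved that $\ffill(g)\ge(\pi-o(1))g/\ln g$. In \cite{GWW}, the constant $\pi$ is raised to $4\ln(1+\sqrt2)=3.525\ldots$ by means of (\ref{GWWbound}). For pairs of simple geodesics, (\ref{GWWbound}) had been conjectured by Aougab and Huang \cite{AH} and proved in \cite{SV} and \cite{Gaster}.

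Surfaces filled by at most $2g$ systoles exist in each genus \cite{SS}\cite{APP}. Fortier Bourque \cite{FB20} found the first sublinear examples, and \cite{IM}\cite{M23} reached $o(g/\sqrt{\ln g})$. These sublinear bounds hold along sequences of genera.

The closest work is \cite{M26}, which also uses a computation of An, Ihringer and Irmer \cite{AII}. There the systoles have length about $\frac23\ln g$ and total length about $7.90\,g$. Ours have length about $\frac43\ln g$ and total length about $\kappa g$. Surfaces with systole at least $(1-o(1))\ln g$ in every large genus, with no filling condition, are constructed in \cite{Cai}.

We borrow three ideas. From \cite{M26} we take the choice of a congruence level by a Pell equation, so that the curves of a tessellation lift to systoles. From \cite{BS} we take the congruence satisfied by traces modulo the square of the level. From \cite{SS}\cite{FB20}\cite{FB23} we take the use of blocks made of right-angled polygons and glued to their mirror images.

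\subsection*{Idea of the proof}

The bound (\ref{GWWbound}) is attained by a regular right-angled polygon with many sides. We therefore start from the tessellation of $\HP$ by regular right-angled polygons with infinitely many sides. It is preserved by the Hecke group of type $(2,4,\infty)$, which is arithmetic. For $q=(3+2\sqrt2)^n+(3-2\sqrt2)^n$, the lines of the tessellation project to shortest closed geodesics of the congruence cover of level $q$. Their length is about $4\ln q$, and the area of the cover is of order $q^3$.

This cover has cusps, and it may have many other geodesics of the same length. We deal with both defects by opening the cusps into geodesic boundaries. By Lemma \ref{opening}, this stretches the lines by a strictly smaller factor than any other closed geodesic.

The resulting blocks have very wide collars, so a short curve crosses few boundaries once the blocks are glued together. The key Lemma \ref{key} lets us list these curves, and we adjust their lengths by twisting. To reach every genus, we add a small proportion of blocks of level $2^i3^j$, and we join the components by four-holed spheres.

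\section{Conventions}

From now on, a {\it geodesic} is closed and unoriented, and a complete geodesic of the half-plane $\HP$ is called a {\it line}. To {\it cross} means to meet transversally. The letter $C$ and the symbol $O$ refer to absolute constants.

Let $Z$ be a compact hyperbolic surface with geodesic boundary. Its boundary components are called {\it holes}. An {\it arc} is a geodesic segment which meets $\partial Z$ exactly at its two ends. Homotopies of arcs let the ends slide on $\partial Z$. Each arc is homotopic to a unique {\it orthogeodesic}, which is perpendicular to $\partial Z$ at its two {\it feet} and is the shortest arc of the class. We use the following standard facts.

\begin{enumerate}
\item[(F1)] Suppose that an orthogeodesic has length $d\ge1$ and that a homotopic arc has length at most $d+19$. Then, in the universal cover, each end of the arc is within $20$ of the corresponding foot. Indeed, if $u$ is this distance, then $\sinh d\,\cosh u\le\sinh(d+19)$.
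\item[(F2)] A geodesic in the interior of $Z$ which crosses an arc crosses every homotopic arc. Indeed, one of its lifts separates the two boundary lines joined by a lift of the arc.
\item[(F3)] On a closed surface, a finite set of geodesics fills as soon as every simple geodesic crosses one of them.
\end{enumerate}

\section{Right-angled octagons and the Hecke group}

\subsection{The octagon $P(b)$}

For $b>0$, let $P(b)$ be the right-angled octagon with the symmetries of a square, in which four alternate sides have length $b$. We call them the {\it outer sides}. The four other sides are the {\it seams}, and their length is denoted by $a$. The two {\it medians} join the midpoints of opposite seams and have length $s$. The two {\it bridges} join the midpoints of opposite outer sides and have length $s'$. The area of $P(b)$ is $2\pi$.

\begin{lemma}\label{octagon}
\begin{enumerate}
\item[(a)] We have
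$$\sinh\tfrac a2\sinh\tfrac b2=\tfrac1{\sqrt2},\quad\cosh\tfrac s2=\sqrt2\cosh\tfrac b2,\quad\cosh\tfrac{s'}2=\sqrt2\cosh\tfrac a2.$$
\item[(b)] A ray entering $P(b)$ perpendicularly to an outer side meets a median before leaving $P(b)$. It does so after a distance at least $a/2$, with equality only if it runs along a seam.
\item[(c)] A seam is at distance at least $b/2$ from the outer sides not adjacent to it. A segment joining two distinct seams is longer than $b$, unless it is an outer side.
\end{enumerate}
\end{lemma}

\begin{proof}
The medians and the bridges cut $P(b)$ into eight quadrilaterals with three right angles and one angle $\pi/4$. Assertion (a) is \cite[Theorem 2.3.1]{Buser} for these quadrilaterals.

The ray in (b) cannot cross a seam or a bridge perpendicular to the same outer side. Hence it leaves its quadrilateral through a half-median. The common perpendicular of this half-median and the outer side is a half-seam, which proves (b).

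A segment from a seam to a non-adjacent outer side meets a bridge, and each bridge is at distance $b/2$ from each seam. Finally, the common perpendicular of two seams is an outer side or a median, and $s>b$. This proves (c).
\end{proof}

As $b$ decreases to $0$, the octagon tends to the regular ideal quadrilateral $P(0)$, and $s$ decreases to
$$s_0=2\ln(1+\sqrt2)=\ln(3+2\sqrt2)=\kappa/4.$$
Note that $s=s_0+O(b^2)$.

\subsection{The group $G$}

Repeated reflections of $P=P(b)$ in the seams tile a convex set $\Omega_b\subset\HP$. For $b>0$ it is bounded by lines, and $\Omega_0=\HP$. The medians of the tiles form a $4$-valent tree with edges of length $s$. This tree is a union of lines, called the {\it median lines}.

Let $U$ be the rotation of order $4$ about the center of $P$, and let $S$ be the half-turn about the midpoint of one seam. They define a proper action on $\Omega_b$ of the group
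$$G=\langle S,U\mid S^2=U^4=1\rangle.$$
This action is transitive on the tiles, on the seams and on the boundary lines, and the stabilizer of $P$ is $\langle U\rangle$. The action on the tree does not depend on $b$.

For $b=0$, we place the vertices of $P$ at $\infty,0,1/\sqrt2,\sqrt2$ and take
$$S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&\sqrt2\\0&1\end{pmatrix},\qquad U=TS.$$
We identify $G$ with this Hecke group. The words {\it hyperbolic} and {\it parabolic}, as well as traces, refer to this identification. For $b>0$, the boundary lines of $\Omega_b$ correspond $G$-equivariantly to the cusps $h\infty$, $h\in G$. The stabilizer of $\infty$ is $\langle T\rangle$. The corresponding boundary line is made of one outer side from each tile $T^iP$, and $T$ translates it by $b$.

\subsection{Opening the cusps}

Let $\ell_b(h)$ be the translation length of $h\in G$ on $\Omega_b$. It is known that the boundary of a surface can be lengthened so that all its geodesics get longer \cite{Parlier}. We need to compare the rates of increase. The derivative formula used below is the one for strip deformations, see \cite{DGK}.

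\begin{lemma}\label{opening}
Let $h\in G$ be hyperbolic and let $b>0$. Then
$$\ell_b(h)\ge\frac{s}{s_0}\,\ell_0(h),$$
and the inequality is strict unless $h$ preserves a median line.
\end{lemma}

\begin{proof}
Regard $\ell=\ell_b(h)$ as a function of $s$, continuous for $s\ge s_0$. It suffices to show that $\ell\le s\,d\ell/ds$ for $s>s_0$, strictly if $h$ preserves no median line.

The axis of $h$ in $\Omega_b$ crosses a sequence of distinct seams. The edges of the tree dual to these seams form the axis of $h$ in the tree. Let $e_1,\dots,e_m$ be one period of this path, with the forward orientation. The $e_i$ have length $s$, and the angles between them do not depend on $s$. Thus $h$ acts as a product of $m$ translations of length $s$ and $m$ fixed rotations.

Let $X_i$ and $K$ in $\mathfrak{sl}_2(\R)$ generate the translations at unit speed along $e_i$ and along the axis of $h$. Set $\mu_i=2\Tr(X_iK)$. The product above is $M=\cosh(\ell/2)+2\sinh(\ell/2)K$, and its derivative is $\sum_iX_iM$. Taking traces, we obtain
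$$\frac{d\ell}{ds}=\sum_i\mu_i.$$

If one of the two lines is the upward imaginary axis and the other runs from $u$ to $v$, then $\mu_i=(v+u)/(v-u)$. Choose first coordinates in which $e_i$ lies on the imaginary axis and the dual seam lies on the unit circle. The axis of $h$ crosses this seam in the same direction as $e_i$. Hence $|u|<1<|v|\le\infty$, and $\mu_i>0$.

Now put the axis of $h$ on the imaginary axis, so that $h(z)=e^\ell z$. For the unit speed parametrization $z(t)$ of the line from $u$ to $v$, a direct computation gives
$$\frac{d}{dt}\ln|z|=\frac{v+u}{v-u}\,\Big(\frac{\operatorname{Im}z}{|z|}\Big)^2.$$
Integrating along the period, we get
$$\ell=\sum_i\mu_i\int_{e_i}\Big(\frac{\operatorname{Im}z}{|z|}\Big)^2dt\le s\sum_i\mu_i=s\,\frac{d\ell}{ds}.$$
Equality forces all the $e_i$ to lie on the axis, which is then a median line.
\end{proof}

\section{Congruence subgroups of $G$}

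\subsection{The groups $\Pi(q,w)$}

Consider the ring
$$\cO=\Big\{\begin{pmatrix}m_1&m_2\sqrt2\\m_3\sqrt2&m_4\end{pmatrix}\ \Big|\ m_1,\dots,m_4\in\Z\Big\}$$
and the group $\Gamma$ of its elements of determinant $1$. A diagonal matrix conjugates $\Gamma$ to $\Gamma_0(2)$, so $\Gamma$ is generated by $-1$, $T$ and $STS^{-1}$. The matrix $S$ normalizes $\cO$ and does not lie in it. Therefore $\Gamma/\{\pm1\}$ has index $2$ in $G$.

For an even integer $q\ge4$ and a positive multiple $w$ of $q$, let $\Pi(q,w)$ be the image in $G$ of
$$\Gamma\cap(\pm1+q\cO)\cap(\Z+w\cO).$$
It is a normal subgroup of $G$. The stabilizer of $\infty$ in $\Pi(q,w)$ is $\langle T^w\rangle$.

\begin{lemma}\label{congruence}
Set $V=\frac14[G:\Pi(q,w)]$.
\begin{enumerate}
\item[(a)] The group $\Pi(q,w)$ is torsion-free, and its hyperbolic elements satisfy $|\Tr h|\ge q^2-2$.
\item[(b)] We have $q^3/10\le V\le w^3/8$.
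\item[(c)] If $q=w=2^i3^j$ with $i,j\ge1$, then $V=w^3/9$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h=1+qX$ has determinant $1$, with $X\in\cO$, then $\Tr X=-q\det X$. Hence $\Tr h\equiv2\pmod{q^2}$, which gives (a).

Every solution of $m_1m_4-2m_2m_3\equiv1\pmod w$ comes from an element of $\Gamma$. Indeed $m_1$ is odd, so after adding $w$ to $m_4$ if needed, the congruence holds modulo $2w$. We then lift $\left(\begin{smallmatrix}m_1&m_2\\2m_3&m_4\end{smallmatrix}\right)$ from $\SL_2(\Z/2w\Z)$ to $\SL_2(\Z)$. The index of $\Pi(w,w)$ in $G$ is therefore the number of these solutions:
$$[G:\Pi(w,w)]=\frac{w^3}2\prod_{p\mid w,\ p\text{ odd prime}}(1-p^{-2}).$$
This gives (c). The product lies between $8/\pi^2$ and $1$, and $\Pi(w,w)\subset\Pi(q,w)\subset\Pi(q,q)$, which gives (b).
\end{proof}

We write a cusp $h\infty$ as $u/v$, where $(u,v)$ is the first column of $h\in G$. This column is determined by the cusp up to sign, and it lies in $\Z\times\sqrt2\,\Z$ or in $\sqrt2\,\Z\times\Z$.

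\begin{lemma}\label{cusps}
If two distinct cusps $u/v$ and $u'/v'$ are equivalent under $\Pi(q,w)$, then $|uv'-u'v|\ge\sqrt2\,w$.
\end{lemma}

\begin{proof}
The second column is the image of the first by an element of $\Z+w\cO$. Each of the two lattices above is stable under $\cO$ and has covolume $\sqrt2$. Hence the nonzero number $uv'-u'v$ belongs to $\sqrt2\,w\Z$.
\end{proof}

\subsection{The choice of the level}

Define integers $x_n$, $y_n$ and $q_n$ by
$$(3+2\sqrt2)^n=x_n+y_n\sqrt2,\qquad q_n=2x_n=2\cosh(ns_0).$$
The unit half-circle is a median line of $\Omega_0$. It is translated by two edges by
$$A=(U^2S)^2=\begin{pmatrix}3&2\sqrt2\\2\sqrt2&3\end{pmatrix}.$$
We say that $n$ is {\it admissible} if $y_n$ has a divisor $r$ with $n/24\le r\le n/2$.

\begin{lemma}\label{pell}
\begin{enumerate}
\item[(a)] If $r$ divides $y_n$, then $A^{2n}\in\Pi(q_n,rq_n)$.
\item[(b)] For every large real number $N$, there is an admissible integer in $[N-C\ln N,N]$.
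\end{enumerate}
\end{lemma}

\begin{proof}
We have $A^n=\left(\begin{smallmatrix}x_n&y_n\sqrt2\\y_n\sqrt2&x_n\end{smallmatrix}\right)\in\Z+y_n\cO$, and $A^{2n}=q_nA^n-1$ by the Cayley--Hamilton theorem. This proves (a).

Since $y_{j+1}=6y_j-y_{j-1}\le6y_j$, some $y_j$ lies in $[N/24,N/4]$, and $j=O(\ln N)$. Let $n$ be the largest multiple of $j$ not exceeding $N$. Then $y_j$ divides $y_n$, because $A^n$ is a power of $A^j\in\Z+y_j\cO$. As $N/2\le n\le N$, the integer $n$ is admissible.
\end{proof}

\section{The blocks}

Until the end of the proof of Theorem \ref{construction}, we fix a large admissible $n$ and a corresponding divisor $r$, and we set $q=q_n$. Limits and the symbol $o$ refer to $n\to\infty$, uniformly in all other choices. Note that $q$ grows exponentially with $n$.

\subsection{Definition of the blocks}

By the intermediate value theorem, the equation $rqb=4n\,s(b)$ has a solution $b$ in $(0,8n/(rq))$. Let $L$ be the common value of the two sides. This solution is $O(1/q)$, so
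\begin{equation}\label{L}
L=\kappa n+o(1)=4\ln q+o(1).
\end{equation}
The number $L$ will be the length of the systoles. We use two kinds of groups $\Pi$:
\begin{enumerate}
\item[(a)] the {\it main} group $\Pi(q,w)$, where $w=rq$,
\item[(b)] the {\it auxiliary} groups $\Pi(w,w)$, where $w=2^i3^j$ with $i,j\ge1$ and $nq/6\le w\le nq/2$.
\end{enumerate}
In both cases $nq/24\le w\le nq/2$. The corresponding {\it block} is
$$Z=\Omega_b/\Pi,\qquad\text{where }b=L/w.$$
It consists of $V=\frac14[G:\Pi]\ge q^3/10$ octagons, and it has $2V$ seams and $4V/w$ holes. The group $G$ acts on $Z$, transitively on the holes. Each hole has length $wb=L$. The numbers $w,b,a,s,V$ depend on the block, but $L$ does not.

\begin{lemma}\label{twist}
In each block, every orthogeodesic has length at least $a$, with equality only for the seams. Moreover $L/2-9\le a<L/2$, and the number $\tau>0$ defined by
\begin{equation}\label{tau}
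\cosh(L/4)=\cosh(a/2)\cosh(\tau/2)
\end{equation}
satisfies $\cosh(\tau/2)\ge4$ and $\tau\le10$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{octagon}(b), applied at both feet. Since $b\to0$, Lemma \ref{octagon}(a) and (\ref{L}) give
$$\frac{\cosh(L/4)}{\cosh(a/2)}\sim\frac{q/2}{\sqrt2/b}\sim\frac{\kappa}{2\sqrt2}\cdot\frac{nq}{w}.$$
Here $\kappa/(2\sqrt2)=2.492\ldots$ and $2\le nq/w\le24$. Hence the ratio lies in $[4,60]$ for large $n$. The bounds follow, as $2\ln60<9$ and $2\ln120<10$.
\end{proof}

\subsection{The shortest geodesics of a block}

We call {\it median curves} the images of the median lines in the main block.

\begin{lemma}\label{inside}
Every geodesic of a block has length at least $L$. Those of length $L$ are the holes and, in the main block, the median curves. There are $V/(2n)$ median curves.
\end{lemma}

\begin{proof}
The parabolic elements of $\Pi$ give the holes and their multiples. Let $h\in\Pi$ be hyperbolic. We apply Lemmas \ref{opening} and \ref{congruence}(a). For an auxiliary block,
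$$\ell_b(h)\ge\ell_0(h)\ge2\arcosh(w^2/2-1)=4\ln w+o(1)>L.$$
For the main block, $q^2-2=2\cosh(2ns_0)$. Hence $\ell_0(h)\ge4ns_0$ and $\ell_b(h)\ge4ns=L$. In case of equality, $h$ preserves a median line.

Conversely, each median line is translated by $4n$ edges by a conjugate of $A^{2n}$. This conjugate lies in $\Pi$ by Lemma \ref{pell}(a), and it is primitive in $\Pi$ because its length is minimal. Thus the median curves have length $4ns=L$. Their total length is $2Vs$, which gives their number.
\end{proof}

\subsection{The key lemma}

An orthogeodesic of a block is {\it short} if its length is at most $L/2+10$. The seams are short. So are the bridges, since $s'=a+\ln2+o(1)$.

\begin{lemma}\label{key}
In each block, the following assertions hold.
\begin{enumerate}
\item[(a)] At most $Cw$ short orthogeodesics start from a given hole.
\item[(b)] No short orthogeodesic joins a hole to itself.
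\item[(c)] If two short orthogeodesics join the same two holes, and their feet on one of them are within $50$ along that hole, then they are equal.
\item[(d)] The $w$ seams starting from a hole end on $w$ distinct holes.
\end{enumerate}
\end{lemma}

\begin{proof}
Using the action of $G$, we may assume that the initial hole corresponds to the cusp $\infty$. Lift a short orthogeodesic so that it starts on the corresponding boundary line, in the tile $T^iP$. Let $o$ be the center of this tile, and let $P'$ be the tile where the lift ends.

Remove from the lift its initial and final segments, up to the medians given by Lemma \ref{octagon}(b). What remains joins $T^iP$ to $P'$ and has length at most $L/2+10-a\le19$. It starts within $s/2\le1$ of $o$, so it stays within $20$ of $o$. Since the tiling is generated by reflections, a point of $\Omega_b$ is no farther from the center of its own tile than from $o$. Therefore the tiles met by the remaining segment have their centers within $40$ of $o$. These tiles contain disjoint discs of radius $s_0/2$ about their centers, so their number is bounded.

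Thus $P'$ is at bounded distance from $T^iP$ in the tree. Consequently there is a finite set $F$ of cusps other than $\infty$, independent of $n$ and of the block, such that the lift ends on a boundary line corresponding to a cusp of $T^iF$. An orthogeodesic is determined by the two lines which it joins, and we can take $0\le i<w$. This proves (a).

The cusps $u/v\in T^iF$ satisfy
$$0<|v|\le C,\qquad|u/v-i\sqrt2|\le C.$$
By Lemma \ref{cusps}, none of them is $\Pi$-equivalent to $\infty=1/0$, which proves (b).

In (c), we can choose lifts starting in $T^iP$ and $T^{i'}P$ with $|i-i'|\le50/b+1=O(w/n)$. Their final cusps $u/v$ and $u'/v'$ are $\Pi$-equivalent, and
$$|uv'-u'v|=|vv'|\,|u/v-u'/v'|=O(w/n).$$
By Lemma \ref{cusps} these cusps are equal, and so are the lifts.

Finally, the seams starting from the hole end at the cusps $i\sqrt2/1$ with $0\le i<w$. They are pairwise inequivalent by Lemma \ref{cusps}, which proves (d).
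\end{proof}

\section{Gluing the blocks}

\subsection{The pieces}

Set $k=n^2$ for the main block and $k=1$ for an auxiliary block. Given a colouring $\varphi$ of the holes by $\Z/k\Z$, a seam is {\it monochromatic} if it joins two holes of the same colour. The purpose of the colouring is that few seams of the main block will close up into systoles.

\begin{lemma}\label{colouring}
Each block has a colouring $\varphi$ such that
\begin{enumerate}
\item[(a)] more than $2n^3$ monochromatic seams start from each hole,
\item[(b)] there are at most $4V/k$ monochromatic seams,
\item[(c)] $\varphi$ takes the values $0$ and $1$ of $\Z/k\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is clear for $k=1$. For the main block, choose the colours uniformly and independently. By Lemma \ref{key}, each hole is joined by seams to $w$ other holes. Split these into $2n^3+1$ sets of size at least $w/(3n^3)$. The probability that a given set misses the colour of the hole is at most $\exp(-w/(3n^5))$. There are at most $w^2$ holes, so (a) holds with probability tending to $1$. The same is true of (c), since there are more than $w$ holes. The expected number of monochromatic seams is $2V/k$, so (b) holds with probability at least $1/2$.
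\end{proof}

Let $\bar Z$ be the mirror image of the block $Z$. Take copies $Z_i$ of $Z$ and $\bar Z_i$ of $\bar Z$ for $i\in\Z/k\Z$, which we also call blocks. Glue each hole $\beta$ of $Z_i$ to the hole $\bar\beta$ of $\bar Z_{i+\varphi(\beta)}$, by the mirror identification followed by a left twist of length $\tau$.

The result is a closed oriented surface made of $2kV$ octagons. It is connected by Lemma \ref{colouring}(c). We call it a main or an auxiliary {\it piece}, and we call its $4kV/w$ gluing curves {\it cuffs}.

\subsection{The connector}

Let $R$ be the double of $P(L/2)$ along its four seams. It is a sphere with four holes of length $L$, numbered $1,2,3,4$ in the cyclic order of the outer sides. We call $R$ the {\it connector}, and its two octagons the {\it front} and the {\it back}.

Each octagon contains a bridge from hole $1$ to hole $3$ and a bridge from hole $2$ to hole $4$. On each hole, the feet of the front and back bridges are antipodal. By Lemma \ref{octagon}(a), the length $\sigma$ of these bridges tends to $s_0$. Hence $\sigma\ge1$ and $e^{\sigma/2}\le4$.

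\begin{lemma}\label{connector}
\begin{enumerate}
\item[(a)] A geodesic in the interior of $R$ is longer than $L$, and it crosses one of the two front bridges.
\item[(b)] An arc from a hole to itself has length at least $L/2$.
\item[(c)] An arc shorter than $L/2$ which joins holes $1$ and $3$, or holes $2$ and $4$, is homotopic to a bridge.
\item[(d)] Some orientation-preserving isometry of $R$ exchanges the front and the back and preserves each of the holes $1$ and $3$. The same holds for the holes $2$ and $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
An interior geodesic passes alternately through the two octagons, each time between two distinct seams. Each passage is longer than $L/2$ by Lemma \ref{octagon}(c). Also, the two bridges of an octagon separate its four seams from each other. This proves (a).

An arc as in (b), closed up by a boundary segment of length at most $L/2$, gives an essential loop. This loop has length at least $L$ by (a), which proves (b).

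For (c), we may assume that the arc is an orthogeodesic. It is not a seam, since seams join consecutive holes. Suppose that it crosses a seam. The first seam crossed is not adjacent to the initial outer side, because two perpendiculars to a line do not cross. So it is reached after a distance at least $L/4$, by Lemma \ref{octagon}(c). The same holds from the other end, a contradiction. Hence the orthogeodesic stays in one octagon and is a bridge.

For (d), compose the reflection exchanging the two octagons with the reflection in the two bridges joining the given holes.
\end{proof}

\subsection{The surface $\Sigma$}

Consider a finite connected graph with at least one edge, without loops, and with all degrees at most $2n^3$. Multiple edges are allowed. To each vertex we attach a copy of some piece.

In each piece, select one {\it special} cuff for each edge at its vertex. The other cuffs are {\it ordinary}. We require that the special cuffs of a piece come from distinct holes of $Z$, called its special holes, no two of which are joined by a short orthogeodesic. They can be selected one at a time. Indeed, each selection excludes $O(w)$ holes by Lemma \ref{key}(a), and $n^3w=o(V/w)$.

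For each edge, cut open its two special cuffs and insert a connector. The two sides of the first cuff are glued to holes $1$ and $3$, and the two sides of the second to holes $2$ and $4$, respecting orientations. For each special cuff, the gluing depends on a parameter $t\in(\R/L\Z)^2$.

We obtain a connected closed oriented hyperbolic surface $\Sigma$. Counting octagons, we see that its genus $g$ is given by
\begin{equation}\label{genus}
g-1=\sum_{\text{pieces}}kV+\Card\{\text{edges}\}.
\end{equation}
The {\it walls} of $\Sigma$ are the ordinary cuffs and the holes of the connectors. They have length $L$, and each special cuff gives two walls. An ordinary cuff lies between two distinct blocks. A connector is adjacent to four distinct blocks, two in each of two pieces.

\section{The systoles of $\Sigma$}

\subsection{Geodesics which cross a wall}

Let $\alpha$ be a short orthogeodesic of a block $Z_i$, joining two holes $\beta,\beta'$ of the same colour. Let $\bar\alpha$ be its mirror image in $\bar Z_{i+\varphi(\beta)}$. At most one of the two cuffs at the ends of $\alpha$ is special. We define the {\it doubles} of $\alpha$ to be the following closed paths.
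\begin{enumerate}
\item[(a)] If both cuffs are ordinary, join $\alpha$ and $\bar\alpha$ by the two twist segments of length $\tau$.
\item[(b)] If one cuff is special, use the twist segment at the other end. At the special end, join $\alpha$ to $\bar\alpha$ through the front or the back bridge of the connector, using a shortest segment on each of the two walls.
\end{enumerate}

A lift of a double passes through a sequence of distinct lifts of walls, each separating the previous one from the next. So the geodesic homotopic to the double crosses the same walls, and its arcs are homotopic to $\alpha$, to $\bar\alpha$ and, in case (b), to the bridge.

\begin{lemma}\label{doubles}
For any gluing parameters, a geodesic $c$ of length at most $L+1$ which crosses a wall is homotopic to a double whose segments on the walls have length at most $40$.
\end{lemma}

\begin{proof}
The walls cut $c$ into arcs. At least one lies in a block, since connectors are not adjacent to connectors. At most two do, since each such arc has length at least $L/2-9$ by Lemma \ref{twist}.

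Suppose that only one arc lies in a block. An ordinary cuff lies between distinct blocks, so the rest of $c$ is an arc in a connector. The blocks adjacent to this connector are distinct, so each of the two arcs joins a hole to itself. By Lemmas \ref{key}(b) and \ref{connector}(b), the length of $c$ exceeds $L+10$, a contradiction.

Hence exactly two arcs lie in blocks. Each has length at most $L/2+10$, so their orthogeodesics are short. The rest of $c$ has length at most $19$. At least one end of each of these arcs is on an ordinary cuff. Thus we may assume that the first arc runs in $Z_i$ from $\beta$ to $\beta'$, that the cuff at $\beta'$ is ordinary, and that the second arc starts from $\bar\beta'$ in $\bar Z_{i+\varphi(\beta')}$.

After the second arc, $c$ returns to the hole $\beta$ of $Z_i$, directly or through a connector. In the latter case, the only other block of the same piece adjacent to this connector is $\bar Z_{i+\varphi(\beta)}$, along $\bar\beta$. So in both cases $\varphi(\beta)=\varphi(\beta')$, and the second arc ends on $\bar\beta$. If there is an arc in a connector, it is homotopic to a bridge by Lemma \ref{connector}(c).

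By (F1), every end of these two or three arcs is within $20$ of the corresponding foot. Hence $c$ is homotopic to the path formed by their orthogeodesics and by segments of walls of length at most $40$.

Let $\alpha$ and $\bar\alpha_2$ be the orthogeodesics of the two arcs in blocks. Both $\alpha$ and $\alpha_2$ join $\beta$ to $\beta'$, and their feet on $\beta'$ are within $40+\tau\le50$. By Lemma \ref{key}(c), we have $\alpha_2=\alpha$. Since $L$ is large, a segment of a wall of length at most $40$ is the unique shortest one between its ends. Therefore the path is a double of $\alpha$.
\end{proof}

To compute lengths, let $D_d$ be the translation of length $d$ along a line, and let $B_\tau$ be the translation of length $\tau$ along a perpendicular line. Then
\begin{equation}\label{trace}
\Tr(D_dB_\tau)=2\cosh(d/2)\cosh(\tau/2).
\end{equation}
If $\alpha$ has length $d$, its double of type (a) has holonomy $(D_dB_\tau)^2$, because both twists are to the left. The length $\ell$ of the corresponding geodesic satisfies $\cosh(\ell/4)=\cosh(d/2)\cosh(\tau/2)$. Together with Lemma \ref{twist}, this proves the following statement.

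\begin{lemma}\label{typea}
The geodesic homotopic to a double of type (a) has length at least $L$, with equality exactly when $\alpha$ is a seam.
\end{lemma}

\subsection{The choice of the gluing parameters}

\begin{lemma}\label{tuning}
The gluing parameters can be chosen so that, for each special cuff, the shortest geodesics crossing its walls have length $L$, and one of them contains an arc homotopic to a front bridge.
\end{lemma}

\begin{proof}
Fix a special cuff, coming from a hole $\beta$. Let $m$ be the minimum of $L+1$ and of the lengths of the geodesics crossing one of its two walls. By Lemma \ref{doubles}, such a geodesic of length at most $L+1$ crosses no wall of another special cuff. It therefore persists, with the same length, when the parameters of the other special cuffs vary. Hence $m=m(t)$ depends only on the parameter $t$ of our cuff. It is continuous, since a small twist is realized by a bilipschitz map with constant close to $1$.

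First choose $t$ so that the foot of the front bridge on $\beta$ and the mirror image of its foot on $\bar\beta$ are at distance $L/4$ along $\beta$. The same then holds for the back bridge. A double as in Lemma \ref{doubles} would force this distance to be at most $80$. Thus $m(t)=L+1$.

Next, take a monochromatic seam $\alpha$ starting from $\beta$. Choose $t$ so that $\alpha$, the front bridge and $\bar\alpha$ form one geodesic segment. The corresponding double has holonomy $D_{2a+\sigma}B_\tau$. We have $e^{\sigma/2}\le4\le\cosh(\tau/2)$. By (\ref{trace}) and (\ref{tau}), the length $\ell$ of its geodesic satisfies
\begin{align*}
\cosh(\ell/2)&=\cosh(a+\sigma/2)\cosh(\tau/2)\le\cosh a\,\cosh^2(\tau/2)\\
&\le2\cosh^2(a/2)\cosh^2(\tau/2)-1=\cosh(L/2).
\end{align*}
Thus $m(t)\le L$.

By connectedness, $m(t)=L$ for some $t$. If the geodesics of length $L$ all use the back bridge, compose the two gluing maps with the isometry of Lemma \ref{connector}(d). Up to isometry, this does not change the surface cut along the two other holes of the connector. So $m$ is still equal to $L$, and the front bridge is now used.

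The choices for the different special cuffs are independent, which completes the proof.
\end{proof}

\subsection{Filling and counting}

From now on, the parameters are those of Lemma \ref{tuning}.

\begin{thm}\label{systoles}
We have $\sys(\Sigma)=L$, the systoles fill $\Sigma$, and
$$\Card\Syst(\Sigma)\le\Big(\frac1n+\frac5{n^2}\Big)\sum_{\text{\rm main pieces}}kV+3\sum_{\text{\rm auxiliary pieces}}V.$$
\end{thm}

\begin{proof}
A geodesic which crosses no wall lies in a block or in a connector. Thus Lemmas \ref{inside}, \ref{connector}(a), \ref{doubles}, \ref{typea} and \ref{tuning} show that $\sys(\Sigma)=L$. They also show that each systole belongs to one of the following families, attached to some piece.
\begin{enumerate}
\item[(i)] The median curves. There are $2k\cdot V/(2n)=kV/n$ of them in a main piece.
\item[(ii)] The geodesics of the doubles of type (a) of monochromatic seams. There are at most $k\cdot4V/k=4V$ in a main piece, and at most $2V$ in an auxiliary piece.
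\item[(iii)] The walls. There are at most $4kV/w+2n^3=o(V)$ of them.
\item[(iv)] The geodesics of some doubles of type (b). There are $O(n^3w)=o(V)$ of them, by Lemma \ref{key}(a).
\end{enumerate}
Since $k=n^2$ for a main piece, the bound follows.

All geodesics in (i), (ii) and (iii) are systoles. By (F3), it remains to check that each simple geodesic $c$ crosses a systole. This is clear if $c$ crosses a wall, and four cases remain.

{\it The geodesic $c$ is a wall.} If it comes from a special cuff, Lemma \ref{tuning} applies, since a double of type (b) crosses both walls of that cuff. Suppose that it is an ordinary cuff. By Lemmas \ref{colouring}(a) and \ref{key}(d), some monochromatic seam starting from it ends on a hole which is not special. The double of this seam gives a systole crossing $c$.

{\it The geodesic $c$ is interior to a connector.} It crosses a front bridge by Lemma \ref{connector}(a). By Lemma \ref{tuning} and (F2), it crosses a systole.

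{\it The geodesic $c$ is interior to a main block.} By Lemma \ref{octagon}(b), the complement of the median curves in this block retracts onto the holes. Hence $c$ meets a median curve. Either $c$ crosses it, or $c$ is itself a median curve. In the latter case it crosses a median curve at the center of an octagon.

{\it The geodesic $c$ is interior to an auxiliary block.} Suppose that each seam crossed by $c$ has an end on a special hole. The outer sides of an octagon are pairwise joined by seams or bridges, which are short. So at most one of them lies on a special hole, by Lemma \ref{key}(b) and the choice of the special holes. Two consecutive seams crossed by a lift of $c$ are sides of the same tile, so their special ends are on the same boundary line of $\Omega_b$. Hence all the seams crossed by the lift have their special end on a single line. The element of $\Pi$ defining $c$ preserves this line, so $c$ is a hole, a contradiction.

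Therefore $c$ crosses a seam with both ends on ordinary cuffs. This seam is monochromatic since $k=1$, and its double gives a systole. By (F2), $c$ crosses this systole.
\end{proof}

\section{Proof of the theorems}

\subsection{Reaching every genus}

\begin{lemma}\label{coins}
Every multiple $M$ of $24$ with $M\ge n^5q^3$ is a sum of the numbers $V$ of auxiliary blocks, with repetitions allowed.
\end{lemma}

\begin{proof}
Set $X=nq/36$. Let $J$ be the least integer with $3^J\ge X$, so that $J=O(n)$. Put $v_J=3^J$. For $0\le j<J$, let $v_j$ be the number of the form $2^i3^j$ in $[X,2X)$. All the $v_j$ lie in $[X,3X)$. Thus $w=6v_j$ defines an auxiliary block, for which $V=24v_j^3$ by Lemma \ref{congruence}(c).

The number $v_j^3$ is $27^j$ times an integer prime to $3$. So we can choose successively $d_0,\dots,d_{J-1}\in\{0,\dots,26\}$ such that
$$M/24-\sum_{i\le j}d_iv_i^3\equiv0\pmod{27^{j+1}}\qquad\text{for }0\le j<J.$$
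The last remainder is a multiple of $27^J=v_J^3$. It is positive, because $\sum_{i<J}d_iv_i^3=O(n^4q^3)$.
\end{proof}

\begin{thm}\label{construction}
For every sufficiently large admissible $n$ and every integer $g\ge n^7q_n^3$, there is a surface $\Sigma\in\cP_g$ such that
$$|\sys(\Sigma)-\kappa n|\le1\qquad\text{and}\qquad\Card\Syst(\Sigma)\le\frac gn+\frac{14g}{n^2}.$$
\end{thm}

\begin{proof}
Set $Q=n^5q^3$, and let $W$ be the value of $kV$ for the main piece. By Lemma \ref{congruence}(b), we have $W+1\le Q$. Hence there is an integer $p\ge1$ with
$$2Q\le g-1-p(W+1)<3Q.$$
Choose an integer $E\in[n^3,n^3+24)$ such that
$$M=g-1-p(W+1)-E$$
is divisible by $24$. Then $Q\le M\le3Q$. By Lemma \ref{coins}, $M$ is the sum of the numbers $V$ of $p'\ge1$ auxiliary blocks. Each of these numbers is at least $(nq/6)^3/9$, so $p'=O(n^2)$ and $p'\le E$.

Arrange $p$ main pieces and the $p'$ auxiliary pieces along a path. Add $E-p'+1$ edges parallel to the first edge. The resulting graph is connected, it has $p+E$ edges, and its degrees are at most $2n^3$. By (\ref{genus}), the corresponding surface $\Sigma$ has genus
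$$1+pW+M+p+E=g.$$
By Theorem \ref{systoles} and (\ref{L}), it lies in $\cP_g$ and its systole length is $\kappa n+o(1)$. Since $pW\le g$ and $Q\le g/n^2$, we have
$$\Card\Syst(\Sigma)\le\Big(\frac1n+\frac5{n^2}\Big)g+9Q\le\frac gn+\frac{14g}{n^2}.$$
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{sharp}}

The lower bound of Theorem \ref{sharp} is obtained by dividing (\ref{GWWbound}) by $\ell$.

For the upper bound, let $\ell\le\frac43\ln g$ be large, and set $N=(\ell-10\ln\ell)/\kappa$. By Lemma \ref{pell}(b), there is an admissible $n\le N$ with $\kappa n=\ell-O(\ln\ell)$. Since $q_n\le2e^{\kappa n/4}$, we have
$$n^7q_n^3\le8\,\ell^7\,e^{3\ell/4}\,\ell^{-15/2}\le e^{3\ell/4}\le g.$$
Theorem \ref{construction} provides $\Sigma\in\cP_g$ with $\sys(\Sigma)\le\kappa n+1\le\ell$ and
$$\Card\Syst(\Sigma)\le\frac gn\Big(1+\frac{14}n\Big)\le\Big(1+C\,\frac{\ln\ell}\ell\Big)\frac{\kappa g}\ell.$$
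This proves Theorem \ref{sharp}. Theorem \ref{main} is the case $\ell=\frac43\ln g$, since $\frac34\kappa=6\ln(1+\sqrt2)$. \qed

\begin{thebibliography}{99}

\bibitem{AII} N. An, F. Ihringer and I. Irmer, {\it Small genus, small index critical points of the systole function}, arXiv:2504.17316.

\bibitem{APP} J. W. Anderson, H. Parlier and A. Pettet, {\it Small filling sets of curves on a surface}, Topology Appl. 158 (2011), 84--92.

\bibitem{AH} T. Aougab and S. Huang, {\it Minimally intersecting filling pairs on surfaces}, Algebr. Geom. Topol. 15 (2015).

\bibitem{Buser} P. Buser, {\it Geometry and spectra of compact Riemann surfaces}, Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem{BS} P. Buser and P. Sarnak, {\it On the period matrix of a Riemann surface of large genus}, Invent. Math. 117 (1994), 27--56.

\bibitem{Cai} Y. Cai, {\it A note on surfaces with large systoles}, arXiv:2608.26660.

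\bibitem{DGK} J. Danciger, F. Gu\'eritaud and F. Kassel, {\it Margulis spacetimes via the arc complex}, Invent. Math. 204 (2016).

\bibitem{FB20} M. Fortier Bourque, {\it Hyperbolic surfaces with sublinearly many systoles that fill}, Comment. Math. Helv. 95 (2020), 515--534.

\bibitem{FB23} M. Fortier Bourque, {\it The dimension of Thurston's spine}, arXiv:2211.08923.

\bibitem{GWW} Y. Gao, J. Wang and Z. Wang, {\it Shortest filling geodesics on hyperbolic surfaces}, arXiv:2506.12465.

\bibitem{Gaster} J. Gaster, {\it A short proof of a conjecture of Aougab--Huang}, Geom. Dedicata 213 (2021).

\bibitem{IM} I. Irmer and O. Mathieu, {\it Small systole sets and Coxeter groups}, preprint, 2023.

\bibitem{M23} O. Mathieu, {\it Estimating the dimension of Thurston spine}, arXiv:2310.15618.

\bibitem{M26} O. Mathieu, {\it Filling surfaces with very few systoles}, arXiv:2606.28954.

\bibitem{Parlier} H. Parlier, {\it Lengths of geodesics on Riemann surfaces with boundary}, Ann. Acad. Sci. Fenn. Math. 30 (2005).

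\bibitem{SV} B. Sanki and A. Vadnere, {\it A conjecture on the lengths of filling pairs}, arXiv:1907.07096.

\bibitem{SS} P. Schmutz Schaller, {\it Systoles and topological Morse functions for Riemann surfaces}, J. Differential Geom. 52 (1999).

\end{thebibliography}

\end{document}
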